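\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dm}{d}
\DeclareMathOperator{\tp}{tp}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sse}{\leqslant}
\newcommand{\sq}{\sqsubseteq}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{observation}[lemma]{Observation}

\title{The generic flat pregeometry: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

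\begin{abstract}
We give a short proof of Mermelstein's theorem on the pregeometries of Hrushovski's non-collapsed constructions. The pregeometry of the construction of unbounded arity is the generic of the amalgamation class of finite flat pregeometries. It is saturated, and its theory is $\omega$-stable and eliminates quantifiers down to boolean combinations of $\exists\forall$-formulas. The pregeometries of bounded arity form an elementary chain of models of this theory.

The combinatorics rests on one inclusion-exclusion identity. No ordinal rank is needed, and the axiomatization we obtain is explicit.
\end{abstract}

\maketitle

\section{Introduction}

Mermelstein \cite{Mer20} determined the first order theory of the pregeometries that come from Hrushovski's hypergraph constructions. We reprove his theorem by a much shorter argument. Beyond basic model theory, we assume only the elementary properties of Hrushovski's predimension and the existence of his non-collapsed generic hypergraphs.

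Hrushovski \cite{Hru93} introduced these constructions to refute Zilber's conjecture, and isolated \emph{flatness} as the property that separates their pregeometries from those of vector spaces and fields. Evans \cite{Eva11}, building on Mason \cite{Mas72}, showed that every finite flat pregeometry comes from a hypergraph. Evans and Ferreira \cite{EF11} showed that different bounds on the arity give non-isomorphic pregeometries, and presented each as a generic structure, with a notion of embedding defined through hypergraphs. Mermelstein found a purely geometric notion of strong embedding, written $\sq$, and this made a first order analysis possible.

\medskip
We recall the construction. The predimension $\delta$ of a finite hypergraph is its number of vertices minus its number of edges. A hypergraph $\cA$ on which $\delta$ is hereditarily non-negative carries a pregeometry $G_\cA$. Let $\cC$ be the class of finite such hypergraphs, and let $\cC_n$ consist of those whose edges have at most $n$ points. Under self-sufficient embeddings these classes have generic structures $\cM$ and $\cM_n$. Let $\fC$ be the class of finite flat pregeometries, and let $\fC_n=\{G_\cA:\cA\in\cC_n\}$.

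\begin{main}[Mermelstein \cite{Mer20}]\leavevmode
\begin{enumerate}
\item $(\fC,\sq)$ is an amalgamation class, and its generic $\cG$ is isomorphic to $G_\cM$.
\item $\cG$ is saturated, and its theory is axiomatized by the theory $T$ of Definition~\ref{def:T}.
\item $T$ is $\omega$-stable.
\item Modulo $T$, every formula is a boolean combination of $\exists\forall$-formulas. Equalities and the formulas $\exists\bar y\,\Phi^*_H(\bar x\bar y)$ of subsection~\ref{sub:model} suffice.
\item For $3\leq n<\omega$, $(\fC_n,\sq)$ is an amalgamation class whose generic $\cG_n$ is isomorphic to $G_{\cM_n}$ and is a model of $T$. These generics form an elementary chain $\cG_3\prec\cG_4\prec\dots\prec\cG$ with union $\cG$.
\end{enumerate}
\end{main}

Our axioms are not those of \cite{Mer20}, and we recover the latter in Proposition~\ref{prop:tau}. That paper also sketches, in a digression, why the Morley rank is $\omega^\omega$. This is not part of the theorem above, and we do not treat it.

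\smallskip
In the first part of the paper we show that a hypergraph representing a strong subset of a flat pregeometry extends to one representing the whole pregeometry (Theorem~\ref{thm:extension}). In \cite{Mer20}, representations are built one edge at a time along a well-ordering, and strong subsets are handled by comparing two runs of that construction. We observe that a pregeometry is flat exactly when its finite independent sets are strong. One counting argument then covers both flatness and strong subsets, and all the edges spanning a closed set can be chosen at once.

In the second part we do the model theory. It is shorter than in \cite{Mer20} for three reasons.
\begin{itemize}
\item We approximate $\sq$ by bounding the families of closed sets that are tested, where \cite{Mer20} bounds the size of an extension. Amalgamation preserves our approximations with no loss in the parameter, so the auxiliary bounding functions disappear.
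\item Quantifier elimination follows from an alternating chain, since finite sets have finite strong supersets in \emph{every} flat pregeometry. This removes the ordinal-valued prerank and the whole analysis relating it to $\sq$.
\item To lower the arity, it is enough to replace each large edge by a long path.
\end{itemize}

Several ingredients are borrowed. The relations $\sq$ and $\sq^*$, the formulas $\Phi^*_H$, the amalgam with its dimension formula, and the plan of approximating a large edge by a long configuration of small ones are from \cite{Mer20}. Edge replacement appears earlier in \cite{EF11}. Lemma~\ref{lem:count} is a relative form of the computation in \cite[Lemma~15]{Hru93}. Edges consisting of a fixed basis and one further point are used in \cite[Section~3]{Eva11} and in \cite{Mer20}, and the finite case of Theorem~\ref{thm:extension} is closely related to \cite[Theorem~5.1]{Eva11}. Alternating chains are a classical device \cite{CK90}. For quantifier elimination in generic structures from homogeneity over finite closed sets, compare \cite{Ike}.

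\section{Flatness}

\subsection{Pregeometry}

A \emph{pregeometry} is a set $G$ with a finitary closure operator $\cl$ satisfying exchange. We write $\dm$ for dimension. A \emph{circuit} is a minimal dependent set. Every subset $H\subseteq G$ is a pregeometry under the restriction of $\dm$, and its closed sets are the traces on $H$ of the closed sets of $G$. As a first order structure, $G$ has for each $n$ a relation that holds of the $n$-tuples of distinct elements forming an independent set.

\begin{definition}
A \emph{family} in $G$ is a finite sequence $\Sigma=(E_1,\dots,E_k)$ of finite dimensional closed sets. For $m\leq\omega$, it is \emph{$m$-small} if $k\leq m$ and $\dm(E_i)\leq m$ for all $i$. For non-empty $s\subseteq\{1,\dots,k\}$ let $E_s=\bigcap_{i\in s}E_i$. For $H\subseteq G$ let
\[
\Delta_H(\Sigma)=\sum_{s\neq\emptyset}(-1)^{|s|+1}\dm(E_s\cap H).
\]
\end{definition}

If $E_i\subseteq E_j$ with $i\neq j$, the terms of $s$ and $s\cup\{j\}$ cancel whenever $i\in s$ and $j\notin s$, so $E_i$ may be deleted. Thus repetitions are harmless, and $\Delta_H(\Sigma)=\dm(H)$ if $G$ itself is a member of $\Sigma$.

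\subsection{Flatness and distinguished embeddings}

\begin{definition}
A pregeometry $G$ is \emph{flat} if $\dm(\bigcup\Sigma)\leq\Delta_G(\Sigma)$ for every family $\Sigma$ in $G$. Let $H\subseteq G$.
\begin{enumerate}
\item For $m\leq\omega$, write $H\sq_m G$ if $\Delta_H(\Sigma)\leq\Delta_G(\Sigma)$ for every $m$-small family $\Sigma$ in $G$. We abbreviate $\sq_\omega$ to $\sq$, and call $H$ \emph{strong} in $G$ if $H\sq G$.
\item Write $H\sq^*G$ if $\cl_G(X_1)\cap\cl_G(X_2)=\cl_G(X_1\cap X_2)$ for all finite dimensional closed subsets $X_1,X_2$ of $H$.
\end{enumerate}
\end{definition}

Directly from the definition, $\sq^*$ is transitive, each member of a $\sq^*$-chain is $\sq^*$ in the union, and $F\sq^*G$ implies $F\sq^*H$ for $F\subseteq H\subseteq G$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item $G$ is flat if and only if every finite independent set is strong in $G$.
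\item Each $\sq_m$ is transitive.
\item $H\sq G$ implies $H\sq^*G$.
\item Let $H\sq^*G$. If $F\subseteq H$ and $F\sq_mG$, then $F\sq_mH$. In particular, if $G$ is flat then so is $H$.
\item The union of a chain of flat pregeometries is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $B$ finite and independent, inclusion-exclusion gives $\Delta_B(\Sigma)=|B\cap\bigcup\Sigma|$. The maximum of this over $B$ is $\dm(\bigcup\Sigma)$.

(2) The traces on a subset of an $m$-small family form an $m$-small family there.

(3) For $\Sigma=(\cl_G(X_1),\cl_G(X_2))$, the inequality $\Delta_H(\Sigma)\leq\Delta_G(\Sigma)$ says that $\dm(\cl_G(X_1)\cap\cl_G(X_2))\leq\dm(X_1\cap X_2)$.

(4) Let $\Sigma=(E_i)$ be an $m$-small family in $H$, and let $\Sigma'=(\cl_G(E_i))$. Then $\Sigma'$ is $m$-small, its trace on $H$ is $\Sigma$, and $\bigcap_{i\in s}\cl_G(E_i)=\cl_G(E_s)$ by induction on $|s|$. So $\Delta_F(\Sigma)=\Delta_F(\Sigma')\leq\Delta_G(\Sigma')=\Delta_H(\Sigma)$. The last assertion follows by (1).

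(5) Given a family $\Sigma$ in the union $G$, some member $H$ of the chain contains bases of $\bigcup\Sigma$ and of every $E_s$. Then $\dm(\bigcup\Sigma)=\dm(H\cap\bigcup\Sigma)\leq\Delta_H(\Sigma)=\Delta_G(\Sigma)$.
\end{proof}

\subsection{Hypergraphs}

A \emph{hypergraph} $\cA=(A,R)$ is a set $A$ with a set $R$ of non-empty finite subsets of $A$, called edges. For $X\subseteq A$, let $R[X]$ be the set of edges contained in $X$, and let $\cA[X]=(X,R[X])$. For $X$ finite let $\delta(X)=|X|-|R[X]|$. We write $\delta_R$ or $\delta_\cA$ when the edge set must be named. A set $P\subseteq A$ is \emph{self-sufficient}, written $P\sse\cA$, if $\delta(X\cap P)\leq\delta(X)$ for all finite $X\subseteq A$. Equivalently,
\[
|R[X]\setminus R[P]|\leq|X\setminus P|\qquad\text{for all finite }X\subseteq A.
\]
We write $P\sse Q$ for $P\sse\cA[Q]$. The following is standard; see \cite{Hru93} or \cite[Section~1]{Eva11}.

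\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item $\delta(X\cup Y)+\delta(X\cap Y)\leq\delta(X)+\delta(Y)$.
\item $\sse$ is transitive, and $P\sse\cA$ implies $P\cap Q\sse Q$ for all $Q\subseteq A$. Finite intersections and unions of chains of self-sufficient sets are self-sufficient.
\item Suppose $\emptyset\sse\cA$. Then $\dm_\cA(X)=\min\{\delta(Y):X\subseteq Y,\ Y\text{ finite}\}$ is the dimension function of a pregeometry $G_\cA$ on $A$. We say that $\cA$ \emph{represents} $G_\cA$. A finite set $X$ is self-sufficient if and only if $\delta(X)=\dm_\cA(X)$, and every finite set lies in a finite self-sufficient set.
\item Suppose $\emptyset\sse\cA$. Closed sets of $G_\cA$ are self-sufficient. If $P\sse\cA$, then $\cA[P]$ represents the subpregeometry $P$ of $G_\cA$.
\end{enumerate}
\end{fact}

For $3\leq n\leq\omega$, let $\cC_n$ be the class of finite $\cA$ with $\emptyset\sse\cA$ whose edges have at most $n$ points, and let $\fC_n=\{G_\cA:\cA\in\cC_n\}$. Thus $\cC_\omega=\cC$.

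\subsection{Representations}

Let $G$ be a pregeometry and $R$ a set of edges on $G$. Say that $R$ is \emph{correct on} $P\subseteq G$ if $(P,R[P])$ represents $P$. In that case $R$ is correct on every closed subset of $P$. Also $\delta(X)\geq\dm(X)$ for finite $X\subseteq P$, with equality when $X\sse P$. In particular, every edge inside $P$ is dependent.

The next lemma is the identity on which this section rests.

\begin{lemma}\label{lem:count}
Let $H\subseteq G$, let $\Sigma=(E_1,\dots,E_k)$ be a family in $G$, and let $R$ be correct on $H$ and on each $E_i$. For every finite $X\subseteq G$ there are finite sets $Y_i$ such that $X\cap E_i\subseteq Y_i\subseteq E_i$, $\delta(Y_i)=\dm(E_i)$, and
\[
\Delta_G(\Sigma)-\Delta_H(\Sigma)=\Bigl|\bigcup_iY_i\setminus H\Bigr|-\Bigl|\bigcup_iR[Y_i]\setminus R[H]\Bigr|.
\]
\end{lemma}

\begin{proof}
Enlarge $X$ to contain bases of all the sets $E_s$ and $E_s\cap H$. Choose finite $Y_i\sse E_i$ containing $X\cap E_i$, and let $Y_s=\bigcap_{i\in s}Y_i$. By Fact~\ref{fact}(2), $Y_s\sse E_s$ and $Y_s\cap H\sse E_s\cap H$. These sets span $E_s$ and $E_s\cap H$ respectively, and $R$ is correct on both of the latter. So $\delta(Y_s)=\dm(E_s)$ and $\delta(Y_s\cap H)=\dm(E_s\cap H)$, whence
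\[
\dm(E_s)-\dm(E_s\cap H)=|Y_s\setminus H|-|R[Y_s]\setminus R[H]|.
\]
As $R[Y_s]=\bigcap_{i\in s}R[Y_i]$, inclusion-exclusion finishes the proof.
\end{proof}

\begin{prop}\label{prop:easy}
If $\cA=(G,R)$ represents $G$ and $H\sse\cA$, then $H\sq G$. Moreover, $G$ is flat.
\end{prop}

\begin{proof}
Lemma~\ref{lem:count} applies to every family. With $Y=\bigcup Y_i$, the right hand side is at least $|Y\setminus H|-|R[Y]\setminus R[H]|\geq0$. A finite independent set $B$ has $|B|=\dm(B)\leq\delta(B)\leq|B|$, so it is self-sufficient, hence strong. Now use Lemma~\ref{lem:basic}(1).
\end{proof}

The same identity gives a converse, in which $R$ need only be correct locally.

\begin{lemma}\label{lem:glue}
Let $H\sq G$. Suppose that $R$ is correct on $H$, and on $\cl(e)$ for each $e\in R\setminus R[H]$. Then $H\sse(G,R)$.
\end{lemma}

\begin{proof}
Let $X$ be finite and let $e_1,\dots,e_k$ list $R[X]\setminus R[H]$. We must show that $k\leq|X\setminus H|$. Apply Lemma~\ref{lem:count} to $X$ and $E_i=\cl(e_i)$, and put
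\[
Z_i=H\cup X\cup Y_1\cup\dots\cup Y_{i-1}.
\]
The set $Y_i\cap Z_i$ contains $e_i$, so it spans $E_i$. Hence $\delta(Y_i\cap Z_i)\geq\dm(E_i)=\delta(Y_i)$, that is,
\[
|Y_i\setminus Z_i|\leq|R[Y_i]\setminus R[Z_i]|.
\]
The sets $R[Y_i]\setminus R[Z_i]$ and the set $\{e_1,\dots,e_k\}$ are pairwise disjoint subsets of $\bigcup_iR[Y_i]\setminus R[H]$. Using $H\sq G$ and Lemma~\ref{lem:count} for the middle inequality, we get
\[
k+\sum_i|Y_i\setminus Z_i|\leq\Bigl|\bigcup_iR[Y_i]\setminus R[H]\Bigr|\leq\Bigl|\bigcup_iY_i\setminus H\Bigr|\leq|X\setminus H|+\sum_i|Y_i\setminus Z_i|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:extension}
Let $G$ be flat, let $H\sq G$, and let $(H,S)$ represent $H$. Then $G$ has a representation $(G,R)$ in which $R[H]=S$, $H$ is self-sufficient, and every edge in $R\setminus S$ is a circuit.
\end{theorem}

\begin{proof}
The letters $E,F$ range over the finite dimensional closed sets of $G$. By recursion on $\dm(F)$, we define a set $R_F$ of circuits that span $F$ and are not contained in $H$, such that $S\cup\bigcup_{E\subseteq F}R_E$ is correct on $F$. Then $R=S\cup\bigcup_FR_F$ is correct on every $F$, hence on $G$, and $H$ is self-sufficient by Lemma~\ref{lem:glue}.

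Fix $F$ and let $Q=S\cup\bigcup_{E\subsetneq F}R_E$. Then $Q$ is correct on $H$ and, by induction, on every $E\subsetneq F$.

\medskip
\noindent\textbf{Claim.} $\delta_Q(X)\geq\dm(X)$ for every finite $X\subseteq F$.

\begin{proof}[Proof of claim]
Suppose first that $X\cap H$ spans $F$. Lemma~\ref{lem:glue} gives $H\sse(G,Q)$, so $\delta_Q(X)\geq\delta_S(X\cap H)\geq\dm(X\cap H)=\dm(X)$.

Otherwise $Q[X]$ is contained in $Q'=\bigcup_{E\subsetneq F}Q[E]$, which is also correct on every $E\subsetneq F$. Let $I$ be a basis of $X$. The edges in $Q'$ are dependent, so $Q'[I]=\emptyset$ and $Q'$ is correct on $I$. By flatness $I\sq G$, so Lemma~\ref{lem:glue} gives $I\sse(G,Q')$. Hence $\delta_Q(X)=\delta_{Q'}(X)\geq|I|=\dm(X)$.
\end{proof}

By the claim, $(F,Q[F])$ represents a pregeometry $P$ with $\dm_P\geq\dm$. Equality holds on subsets of $H\cap F$ and on subsets of any $E\subsetneq F$, since $Q$ is correct there. Take a basis $B$ of $F$ in $G$. It is independent in $P$, so it extends to a basis $B\cup J$ of $P$, with $J\cap B=\emptyset$. Define
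\[
R_F=\{B\cup\{j\}:j\in J\}.
\]
Each $B\cup\{j\}$ is dependent in $G$ and independent in $P$. So it is not in $Q$, and a circuit of $G$ inside it lies neither in $H$ nor in any $E\subsetneq F$. Such a circuit spans $F$, so it is all of $B\cup\{j\}$.

It remains to check that $Q^+=Q\cup R_F$ is correct on $F$. Let $X\subseteq F$ be finite. If $B\nsubseteq X$, then $\delta_{Q^+}(X)=\delta_Q(X)\geq\dm(X)$. If $B\subseteq X$, then
\[
\delta_{Q^+}(X)=\delta_Q(X)-|X\cap J|\geq|X\cap(B\cup J)|-|X\cap J|=|B|=\dm(X).
\]
We also need a finite $Y$ with $X\subseteq Y\subseteq F$ and $\delta_{Q^+}(Y)\leq\dm(X)$. If $X$ does not span $F$, this exists because $Q$ is correct on $\cl(X)$. If $X$ spans $F$, choose a finite $J_0\subseteq J$ with $X\subseteq\cl_P(B\cup J_0)$, and then a finite $Y\subseteq F$ containing $X\cup B\cup J_0$ with $\delta_Q(Y)=|B|+|J_0|$. Then $\delta_{Q^+}(Y)\leq|B|=\dm(X)$.
\end{proof}

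Taking $H=\emptyset$ and recalling Proposition~\ref{prop:easy}, we obtain:

\begin{cor}\label{cor:closure}
A pregeometry is flat if and only if it has a representation. In particular $\fC=\fC_\omega$, and every finite subset of a flat pregeometry lies in a finite strong subset. \qed
\end{cor}

The last statement of this section controls the size of edges, as in \cite[Section~5]{Eva11}.

\begin{cor}\label{cor:arity}
Let $3\leq n\leq\omega$ and $F\sq H\in\fC_n$. Then $H$ has a representation $\cA\in\cC_n$ such that $F\sse\cA$ and every edge is a circuit. In particular $F\in\fC_n$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:extension} to $\emptyset\sq F$ and then to $F\sq H$ to get $\cA$. We must bound the size of its edges. In any representation of $H$, a closed set $E$ contains exactly $|E|-\dm(E)$ edges. By induction on $\dm(E)$, the number of edges spanning $E$ is therefore the same in all representations (it is Mason's $\alpha(E)$). In a representation from $\cC_n$ every edge has dimension less than $n$, so the same is true in $\cA$. A circuit of dimension less than $n$ has at most $n$ points.
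\end{proof}

\section{Generic flat pregeometries}

\subsection{Construction of the generics}

We use the usual terminology for a class of finite structures with a transitive notion of strong substructure. It is an \emph{amalgamation class} if it has countably many isomorphism types, is closed under strong substructures, has $\emptyset$ strong in every member, and has the amalgamation property for strong embeddings. Its \emph{generic} is the countable structure, unique up to isomorphism, that is the union of a strong chain of members of the class and has the \emph{extension property}: if $F$ is finite and strong both in the generic and in a member $H$ of the class, then $H$ embeds strongly in the generic over $F$. The generic of $(\cC_n,\sse)$ is $\cM_n$, and $\cM=\cM_\omega$; see \cite{Hru93} and \cite[Section~2]{EF11}.

The point of the next lemma is that the same $m$ appears in the hypothesis and in the conclusion.

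\begin{lemma}\label{lem:amalgam}
Let $\cA=(A,R)$ and $\cB=(B,S)$ be in $\cC$, and let $C=A\cap B$. Suppose that $C\sse\cA$ and that $G_\cA$ and $G_\cB$ agree on $C$. Let
\[
\cD=\bigl(A\cup B,\ (R\setminus R[C])\cup S\bigr).
\]
Then $\cB\sse\cD\in\cC$, and $G_\cA$ is a subpregeometry of $G_\cD$. For every $m\leq\omega$, if $C\sq_mG_\cB$ then $G_\cA\sq_mG_\cD$.
\end{lemma}

\begin{proof}
For $X\subseteq A\cup B$ we have
\begin{equation}\label{eq:amalgam}
\delta_\cD(X)=\delta_\cA(X\cap A)-\delta_\cA(X\cap C)+\delta_\cB(X\cap B).
\end{equation}
Since $C\sse\cA$, this gives $\cB\sse\cD$, and so $\cD\in\cC$. Note that $\delta_\cA(K)=\dm(K)$ for every closed subset $K$ of $C$.

Let $W\subseteq A$. Let $P$ be the closure of $W$ in $G_\cA$, and $Q$ the closure of $P\cap C$ in $G_\cB$. Then $P\cup Q$ has traces $P$, $P\cap C$, $Q$ on $A$, $C$, $B$. In \eqref{eq:amalgam} the last two terms cancel, so $\dm_\cD(W)\leq\delta_\cD(P\cup Q)=\dm_\cA(W)$. Conversely, let $X\supseteq W$, and let $K$ be the closure of $X\cap C$ in $C$. Then $\delta_\cB(X\cap B)\geq\dm(X\cap C)=\delta_\cA(K)$, so by submodularity
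\[
\delta_\cD(X)\geq\delta_\cA(X\cap A)-\delta_\cA(X\cap C)+\delta_\cA(K)\geq\delta_\cA((X\cap A)\cup K)\geq\dm_\cA(W).
\]
Thus $G_\cA$ is a subpregeometry of $G_\cD$.

Now if $X$ is closed in $G_\cD$, its traces on $A$, $C$, $B$ are closed there, so each predimension in \eqref{eq:amalgam} is a dimension. Summing over the intersections of a family $\Sigma$ in $G_\cD$,
\[
\Delta_{A\cup B}(\Sigma)-\Delta_A(\Sigma)=\Delta_B(\Sigma)-\Delta_C(\Sigma).
\]
The right hand side is non-negative if $\Sigma$ is $m$-small and $C\sq_mG_\cB$.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $3\leq n\leq\omega$ and $m\leq\omega$, and let $F\sq_mG_{\cM_n}$ be finite. Let $\cA\in\cC$ be such that $F$ is a subpregeometry of $G_\cA$, $F\sse\cA$, and all edges not contained in $F$ have at most $n$ points. Then $G_\cA$ embeds in $G_{\cM_n}$ over $F$, with image $\sq_mG_{\cM_n}$.
\end{lemma}

\begin{proof}
Choose a finite $\cB\sse\cM_n$ containing $F$. We may assume that $\cA$ and $\cB$ meet exactly in $F$. By Proposition~\ref{prop:easy} and Lemma~\ref{lem:basic}(3),(4), $F\sq_mG_\cB$. The hypergraph $\cD$ of Lemma~\ref{lem:amalgam} is in $\cC_n$ and $\cB\sse\cD$, so by the extension property we may assume $\cD\sse\cM_n$. Then $G_\cA\sq_mG_\cD\sq G_{\cM_n}$.
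\end{proof}

\begin{theorem}\label{thm:generic}
For $3\leq n\leq\omega$, $(\fC_n,\sq)$ is an amalgamation class and $G_{\cM_n}$ is its generic.
\end{theorem}

\begin{proof}
The class is closed under strong subsets by Corollary~\ref{cor:arity}, and $\emptyset$ is strong in each member by flatness. Let $F\sq H_1,H_2\in\fC_n$ with $H_1\cap H_2=F$. Take representations $\cA,\cB\in\cC_n$ of $H_1,H_2$ with $F\sse\cA$. Lemma~\ref{lem:amalgam} and Proposition~\ref{prop:easy} give $H_1,H_2\sq G_\cD\in\fC_n$.

The hypergraph $\cM_n$ is the union of a chain of finite self-sufficient sets, so $G_{\cM_n}$ is the union of a strong chain from $\fC_n$. The extension property follows from Corollary~\ref{cor:arity} and Lemma~\ref{lem:embed} with $m=\omega$.
\end{proof}

From now on we write $\cG_n=G_{\cM_n}$ and $\cG=G_\cM$.

\subsection{Model theory of the generic}\label{sub:model}

\begin{observation}
Closures of tuples are uniformly definable, and having a given finite dimension is a first order property of a definable set. An $m$-small family is given by at most $m$ tuples of length at most $m$. Hence flat pregeometries form an elementary class, and for $m<\omega$ the condition $\bar x\sq_mG$ is a first order formula in $\bar x$. These formulas grow stronger with $m$, and their conjunction is $\bar x\sq G$.
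\end{observation}

\begin{definition}\label{def:T}
The theory $T$ says the following of a structure $G$.
\begin{enumerate}
\item[(T1)] $G$ is a flat pregeometry.
\item[(T2)] For all $F\sq H\in\fC$ and $m<\omega$: every embedding of $F$ with image $\sq_mG$ extends to an embedding of $H$ with image $\sq_mG$.
\end{enumerate}
\end{definition}

By Corollary~\ref{cor:arity} and Lemma~\ref{lem:embed} with $n=\omega$, we have $\cG\models T$. Call a flat pregeometry \emph{rich} if it has the extension property for $(\fC,\sq)$. Then $\cG$ is rich, and by (T2) and compactness so is every $\omega$-saturated model of $T$.

\begin{lemma}\label{lem:elementary}
Any two rich pregeometries are elementarily equivalent, and $T$ is complete. Every isomorphism between strong subsets of models of $T$ is an elementary map.
\end{lemma}

\begin{proof}
Let $G,G'$ be rich, let $f$ be an isomorphism from a finite $F\sq G$ onto a strong subset of $G'$, and let $a\in G$. By Corollary~\ref{cor:closure} there is a finite $H\sq G$ containing $F\cup\{a\}$. By Lemma~\ref{lem:basic}, $F\sq H\in\fC$, so $f$ extends to a strong embedding of $H$ in $G'$. Thus the maps $f$ form a back-and-forth system, which contains the empty map, and they are all elementary.

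For arbitrary models of $T$, pass to $\omega$-saturated elementary extensions, in which finite strong sets stay strong. This proves completeness, and the last assertion for finite sets. An infinite strong subset is flat, so each of its finite subsets lies in a finite strong one, and the finite case applies by transitivity.
\end{proof}

\begin{theorem}
$\cG$ is saturated.
\end{theorem}

\begin{proof}
As $\cG$ is countable, it suffices to realize each type $p(x)$ over a finite $F\sq\cG$. Let $a$ realize $p$ in some $G\succeq\cG$, and choose a finite $H\sq G$ containing $F\cup\{a\}$. Then $F\sq H$, so there is a strong embedding $f:H\to\cG$ over $F$. It is elementary by Lemma~\ref{lem:elementary}, so $f(a)$ realizes $p$.
\end{proof}

\begin{theorem}
$T$ is $\omega$-stable.
\end{theorem}

\begin{proof}
We show that a model $G$ of $T$ realizes only countably many $1$-types over any countable $N\subseteq G$. Fix a representation $\cA=(G,R)$. Enlarging $N$, assume $N\sse\cA$. Given $a\in G$, choose a finite $X\ni a$ that minimizes the non-negative integer $|X\setminus N|-|R[X]\setminus R[N]|$. Comparing $X$ with $X\cup Z$ shows that
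\[
\bigl|R[X\cup Z]\setminus(R[N]\cup R[X])\bigr|\leq|Z\setminus(N\cup X)|\qquad\text{for all finite }Z.
\]
Hence $N\cup X\sse\cA$ and, taking $Z\subseteq N\cup X$, also $R[N\cup X]=R[N]\cup R[X]$. So $\cA[N\cup X]$ arises from $\cA[N]$ by adding finitely many points and edges, and the pair $(\cA[N\cup X],a)$ has one of countably many isomorphism types over $N$. By Proposition~\ref{prop:easy} and Lemma~\ref{lem:elementary}, this isomorphism type determines $\tp(a/N)$.
\end{proof}

For $H\in\fC$ with a fixed enumeration, let $\Phi^*_H(\bar z)$ say that $\bar z$ enumerates a copy of $H$ and that $\bar z\sq^*G$. Once the isomorphism type of $\bar z$ is fixed, the closure of each subtuple is defined without quantifiers. So $\Phi^*_H$ is universal, and $\exists\bar y\,\Phi^*_H(\bar x\bar y)$ is an $\exists\forall$-formula.

\begin{theorem}
Modulo $T$, every formula is a boolean combination of equalities and formulas $\exists\bar y\,\Phi^*_H(\bar x\bar y)$ with $H\in\fC$.
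\end{theorem}

\begin{proof}
Let $\bar a_0,\bar a_1$ be tuples in a model $G$ of $T$, each without repetitions, that satisfy the same formulas $\exists\bar y\,\Phi^*_H(\bar x\bar y)$. By compactness it is enough to show that $\tp(\bar a_0)=\tp(\bar a_1)$. Read the subscript of $\bar a_i$ modulo $2$. We build a chain
\[
\bar c\subseteq A_0\sq^*A_1\sq^*A_2\sq^*\cdots
\]
in $\fC$, together with strong embeddings $f_i:A_i\to G$ such that $f_i(\bar c)=\bar a_i$.

Start with $\bar c=\bar a_0$, a finite $A_0\sq G$ containing it, and the inclusion $f_0$. Given $f_i$, the tuple $\bar a_i$ satisfies $\exists\bar y\,\Phi^*_{A_i}(\bar x\bar y)$, where $A_i$ is enumerated starting with $\bar c$. So does $\bar a_{i+1}$. This gives an embedding $g:A_i\to G$ with $g(\bar c)=\bar a_{i+1}$ and $g(A_i)\sq^*G$. Choose a finite $B\sq G$ containing $g(A_i)$, so that $g(A_i)\sq^*B$. Let $A_{i+1}\supseteq A_i$ be a copy of $B$, with an isomorphism $f_{i+1}:A_{i+1}\to B$ extending $g$.

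The union $A$ of the chain is flat by Lemma~\ref{lem:basic}(5). By Corollary~\ref{cor:closure}, $\bar c$ lies in a finite $F\sq A$. Take $i$ with $F\subseteq A_i$. Since $A_i,A_{i+1}\sq^*A$, Lemma~\ref{lem:basic}(4) shows that $F$ is strong in both $A_i$ and $A_{i+1}$. So $f_i(F)$ and $f_{i+1}(F)$ are strong in $G$. The isomorphism $f_{i+1}f_i^{-1}$ between them is elementary by Lemma~\ref{lem:elementary}, and it sends $\bar a_i$ to $\bar a_{i+1}$.
\end{proof}

We end the subsection by recovering the axioms of \cite{Mer20}. They are not used below. For finite $X$, write $X\sq^nG$ if $X\sq^*G$, and $X\sq Y$ whenever $X\subseteq Y\sq^*G$ and $|Y\setminus X|\leq n$. This is a first order condition. For $\tau:\omega\to\omega$ with $\tau(t)\geq t$, the theory $T_\tau$ says that $G$ is an infinite dimensional flat pregeometry and that, whenever $F\sq H\in\fC$ and $F\sq^{\tau(|H|+n)}G$, there is a copy of $H$ over $F$ that is $\sq^nG$.

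\begin{prop}\label{prop:tau}
Some $T_\tau$ is satisfiable, and every satisfiable $T_\tau$ is equivalent to $T$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic} and Corollary~\ref{cor:closure}, a finite subset $X$ of a flat $G$ is strong if and only if $X\sq^nG$ for all $n$. So the conditions $\sq^n$ and the conditions $\sq_m$ have the same conjunction modulo (T1). Given $t$, compactness yields an $m<\omega$ such that $\sq_m$ implies $\sq^t$ for sets of size at most $t$. It then yields a $\tau(t)\geq t$ such that $\sq^{\tau(t)}$ implies $\sq_m$ for such sets. For this $\tau$, (T2) gives $\cG\models T_\tau$. Conversely, an $\omega$-saturated model of any $T_\tau$ is rich, and so is elementarily equivalent to $\cG$.
\end{proof}

\subsection{Bounded arity}

To verify (T2) in $\cG_n$ we must remove large edges without violating $\sq_m$. A path does this, provided it is too long to be covered by $m$ proper closed sets.

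\begin{lemma}\label{lem:path}
Let $C$ be a circuit with $k\geq4$ points, and let $1\leq m<\omega$. Then $C\sq_mG_\cB$ for some $\cB\in\cC_3$.
\end{lemma}

\begin{proof}
Write $C=\{c_0,\dots,c_{k-1}\}$, with subscripts read modulo $k$. Let $N=mk^2$, and let $B$ consist of $C$ and new points $a_1,\dots,a_N$. Let $\cB=(B,S)$ have the $N+1$ edges
\[
r_0=\{c_0,a_1\},\qquad r_i=\{a_i,c_i,a_{i+1}\}\quad(0<i<N),\qquad r_N=\{a_N,c_N\}.
\]
A proper subset $S'$ of $S$ splits into maximal \emph{runs} of consecutive edges, and different runs use disjoint sets of new points. Call a run \emph{inner} if it contains neither $r_0$ nor $r_N$. A run of $l$ edges uses $l+1$ new points if it is inner, and $l$ otherwise. So if $S'\neq S$ and $S'\subseteq S[X]$, then
\begin{equation}\label{eq:runs}
|X|-|S'|\geq|X\cap C|+(\text{number of inner runs of }S').
\end{equation}
In particular $\delta(X)\geq|X\cap C|$ for $X\neq B$, while $\delta(B)=k-1$. Hence $\cB\in\cC_3$, and $C$ is a circuit of $G_\cB$ that spans $B$.

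Let $E\neq B$ be closed. Then $\delta(E)=\dm(E)\leq k-2$, so by \eqref{eq:runs} the set $S[E]$ has at most $k$ runs. Each run has fewer than $k$ edges, because $C\nsubseteq E$. Thus $|S[E]|<k^2$.

Now let $\Sigma=(E_i)$ be an $m$-small family in $G_\cB$. If $B$ is a member, then $\Delta_C(\Sigma)=k-1=\Delta_B(\Sigma)$. If not, then $S'=\bigcup_iS[E_i]$ has fewer than $N$ edges, and each $E_i\cap C$ is independent. With $U=\bigcup\Sigma$, inclusion-exclusion and \eqref{eq:runs} give
\[
\Delta_B(\Sigma)=|U|-|S'|\geq|U\cap C|=\Delta_C(\Sigma).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:bounded}
$\cG_n\models T$ for every $n\geq3$.
\end{prop}

\begin{proof}
Only (T2) needs proof. Let $F\sq_m\cG_n$ and $F\sq H\in\fC$. By Corollary~\ref{cor:arity}, $H$ has a representation $\cA$ such that $F\sse\cA$ and all edges are circuits.

Suppose that $e\nsubseteq F$ is an edge with more than three points. Since $e$ is a circuit, $\delta(e)\leq|e|-1=\dm(e)$, so $e\sse\cA$ and $e$ contains no other edge. Amalgamate $\cA$ over $e$ with the hypergraph given by Lemma~\ref{lem:path}, as in Lemma~\ref{lem:amalgam}. The result $\cD$ satisfies $G_\cA\sq_mG_\cD$. It has lost the edge $e$, and has gained only edges with at most three points, each containing a new point. Neither $\delta(F)$ nor $\dm(F)$ has changed, so $F\sse\cD$, and the remaining large edges are still circuits.

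Repeating this finitely often, we reach $\cA'\in\cC$ such that $H\sq_mG_{\cA'}$, $F\sse\cA'$, and all edges not contained in $F$ have at most three points. By Lemma~\ref{lem:embed} we may assume $G_{\cA'}\sq_m\cG_n$, with $F$ fixed. Then $H\sq_m\cG_n$.
\end{proof}

\begin{theorem}
There is an elementary chain $\cG_3\prec\cG_4\prec\dots\prec\cG$ with union $\cG$.
\end{theorem}

\begin{proof}
The hypergraph $\cM_n$ is the union of a $\sse$-chain from $\cC_n\subseteq\cC_{n+1}$, so the extension property embeds it self-sufficiently in $\cM_{n+1}$. We may thus assume $\cM_3\sse\cM_4\sse\cdots$. The union has the extension property for $\cC$, since each instance of it is an instance for some $\cM_n$ and $\cC_n$. So the union is $\cM$. Proposition~\ref{prop:easy} gives $\cG_3\sq\cG_4\sq\dots\sq\cG$. All of these are models of $T$, so the inclusions are elementary by Lemma~\ref{lem:elementary}.
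\end{proof}

This completes the proof of the Main Theorem.

\end{document}
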